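\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sub}{\mathrm{Q}}
\newcommand{\bsub}{\underline{\mathrm{Q}}}
\newcommand{\asub}{\widetilde{\mathrm{Q}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\eu}{eu}

\title{Jacobi sums and the optimal rate of GHZ distillation\\ from code states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
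\maketitle

\begin{abstract}
We determine the rate at which stochastic local operations convert a two-colorable graph state, with one qudit per party, into GHZ states shared by all parties.
The rate is one whenever the graph is connected, so in particular for cluster states of every size and dimension.
Equivalently, the complex tensor of every connected linear code over $\FF_q$ has asymptotic subrank exactly $q$.
The proof views a Kronecker power as a code over an extension field and expands it in multiplicative characters.
The coefficients are Jacobi sums, and Deligne's theorem implies that a constant fraction of those allowed by symmetry are nonzero.
A degeneration with quadratic weights then extracts a diagonal tensor whose size is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

The asymptotic subrank $\asub(T)$ of a tensor $T$ is the exponential growth rate of the largest diagonal tensor that can be obtained from $T^{\otimes N}$ by applying a linear map to each factor \cite{Str88,Str91}.
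If $T$ is a pure state of $k$ parties, then $\log_2\asub(T)$ is the number of $k$-party GHZ states per copy that can be distilled from it by stochastic local operations and classical communication (SLOCC) \cite{VC15}.
Among stabilizer states, this rate is understood for three parties and for networks of GHZ states \cite{BFG06,VC17}.
For cluster states, and more generally for graph states \cite{BR01,HEB04}, it has to our knowledge been open already for four qubits.

In this paper, we settle the problem for all two-colorable graph states, over every finite field and for any number of parties, each holding one qudit.
The answer is as large as the local dimension permits: asymptotically, each copy of a connected state yields one GHZ state.

\subsection{Code tensors and graph states}

Let $k\geq2$. To a linear code $C\subseteq\FF_q^k$ we associate the complex tensor
\[
T_C\coloneqq\sum_{x\in C}e_{x_1}\otimes\dots\otimes e_{x_k}\in(\CC^{\FF_q})^{\otimes k},
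\]
known in quantum information as a CSS state.
We call $C$ \emph{connected} if it is not the direct sum of two codes on complementary nonempty sets of coordinates.
Our main result, Theorem~\ref{thm:main}, is the formula
\begin{equation}\label{eq:main}
\asub(T_C)=\begin{cases}q&\text{if $C$ is connected,}\\1&\text{otherwise.}\end{cases}
\end{equation}
The graph state $\Psi_G$ of a connected bipartite graph $G$ is locally equivalent to the tensor of a connected code, so \eqref{eq:main} gives $\asub(\Psi_G)=q$.
The formula also covers the absolutely maximally entangled states defined by MDS codes and, after a short reduction, the qubit graph states with an $\FF_4$-linear stabilizer.
For arbitrary connected qubit graph states we obtain only a rate of at least $1/2$, and their exact rate remains open.

\subsection{Dense zero-sum tensors}

The usual way to find a large diagonal in $T^{\otimes N}$ is to set basis vectors to zero.
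This works well when the indices in the support satisfy a linear equation over the integers.
The equations of a code hold only in characteristic $p$, and there zeroing out can lose an exponential factor.
For example, the four-qubit cluster state corresponds to
\[
C_4\coloneqq\{(x,x,y,x+y)\mid x,y\in\FF_2\}.
\]
A diagonal obtained from $T_{C_4}^{\otimes N}$ by zeroing out is a tricolored sum-free set in $\FF_2^N$.
By the solution of the cap set problem, it has size $O(1.89^N)$ \cite{EG17,BCC17}.

A single equation in a large \emph{cyclic} group causes no such loss.
Suppose that a tensor $T$ is supported on the solutions of $a_1+\dots+a_k=0$ in $\ZZ/M$, and that a fraction $\delta$ of these solutions have nonzero coefficients.
Lemma~\ref{lem:diagonal} shows that its border subrank satisfies
\begin{equation}\label{eq:intro-diagonal}
\bsub(T)\geq\frac{\delta M}{k-1},
\end{equation}
whatever the values of the coefficients are.

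The cluster state has such a cyclic structure in a different basis.
Identify $\FF_2^N$ with the field $\FF_{2^N}$, discard the basis vector $e_0$ in each factor, and pass to the characters of the cyclic group $\FF_{2^N}^\times$.
The coefficient of $T_{C_4}^{\otimes N}$ at $(\chi_1,\dots,\chi_4)$ vanishes unless $\chi_1\chi_2\chi_3\chi_4=1$, and in that case it equals
\[
(2^N-1)\sum_{t\neq0,1}\chi_3(t)\chi_4(1+t).
\]
The sum is a classical Jacobi sum, of absolute value $2^{N/2}$ when $\chi_3$, $\chi_4$ and $\chi_3\chi_4$ are nontrivial.
Hence \eqref{eq:intro-diagonal} applies with $M=2^N-1$ and $\delta\to1$, and gives
\[
\bsub(T_{C_4}^{\otimes N})\geq\left(\tfrac13-o(1)\right)2^N.
\]

\subsection{Jacobi sums and the optimal rate}

For a general code, $T_C^{\otimes N}$ is the tensor of the same code over $\FF_{q^N}$, so we may assume that the field is large.
In the basis of multiplicative characters, the coefficients of $T_C$ are
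\[
J_C(\chi)\coloneqq\sum_{x\in C\cap(\FF_q^\times)^k}\chi_1(x_1)\cdots\chi_k(x_k).
\]
They vanish unless $\chi_1\cdots\chi_k=1$, because $C$ is invariant under scaling.
We have no product formula for the remaining sums, so we bound the number of nonzero ones by comparing two estimates.

Let $C$ be connected of dimension $r$.
Call $\chi$ \emph{nonresonant} if no nonempty proper subset of the $\chi_v$ has trivial product.
Parseval's identity and connectedness give
\[
\sum_{\chi\text{ nonresonant}}|J_C(\chi)|^2\geq\tfrac12(q-1)^kq^r\qquad(q>2^{k+3}).
\]
Deligne's theorem, applied to the coordinate hyperplanes in $\PP(C)$, bounds each term:
\[
|J_C(\chi)|\leq\beta\,(q-1)\,q^{(r-1)/2}.
\]
Here $\beta$ is the absolute value of an Euler characteristic and does not change under field extension.
Thus the density of nonzero coefficients is at least $1/(2\beta^2)$.
Returning to the original field and using \eqref{eq:intro-diagonal}, we get
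\[
\bsub(T_C^{\otimes N})\geq\frac{q^N-1}{2(k-1)\beta^2}
\]
for all large $N$.
Behrend's construction gives the corresponding bound $q^{N-O(\sqrt N)}$ for the subrank, which proves \eqref{eq:main}.

\subsection{Related work}

Strassen \cite{Str91} computed the asymptotic subrank of all tight $3$-tensors, building on the method of Coppersmith and Winograd \cite{CW90}.
Christandl, Vrana and Zuiddam \cite{CVZ19} extended that method to a lower bound for tight tensors of higher order.
Vrana and Christandl determined the GHZ rate for W states \cite{VC15} and for networks of GHZ states, where it equals the minimum cut \cite{VC17}.
The latter theorem is the closest predecessor of \eqref{eq:main}, which also says that the bound from cuts is attained.
The same authors gave a general protocol that succeeds with probability tending to one \cite{VC19}.
Applied in the standard basis to a code of dimension $r$, it guarantees at most $(k-r)/(k-1)$ GHZ states of dimension $q$ per copy, which is $2/3$ for $C_4$.
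Bravyi, Fattal and Gottesman \cite{BFG06} found the number of GHZ states that local unitaries can split off from a stabilizer state, and showed that tripartite stabilizer states decompose into GHZ states, EPR pairs and local states.

Several of our tools are classical.
Reindexing by the multiplicative group of a field is the idea behind Rader's Fourier transform algorithm \cite{Rad68}.
The additional symmetries of Kronecker powers of stabilizer states were studied by Gross, Nezami and Walter \cite{GNW21}.
Character sums on hyperplane arrangements were studied by Loeser \cite{Loe91}, and the vanishing argument in Section~\ref{sec:jacobi} is the finite field version of one by Esnault, Schechtman and Viehweg \cite{ESV92}.
Our contribution is to use these sums to turn powers of code tensors into dense zero-sum tensors.

\section{Preliminaries}

All tensors are complex and have order $k\geq2$, and $[k]\coloneqq\{1,\dots,k\}$.
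For a finite set $X$, the space $\CC^X$ has the standard basis $(e_x)_{x\in X}$.
We write $T\geq S$, and say that $T$ \emph{restricts} to $S$, if $S=(g_1\otimes\dots\otimes g_k)T$ for some linear maps $g_v$.
We write $T\cong S$ if each tensor restricts to the other.
We write $T\trianglerighteq S$, and say that $T$ \emph{degenerates} to $S$, if
\[
S=\lim_{\varepsilon\to0}\bigl(g_1(\varepsilon)\otimes\dots\otimes g_k(\varepsilon)\bigr)T
\]
for linear maps whose entries are Laurent polynomials in $\varepsilon$.
The Kronecker power $T^{\otimes N}$ is again a tensor of order $k$, with the $N$ copies of each factor grouped together.

\begin{definition}
Let $\langle s\rangle\coloneqq\sum_{i=1}^se_i\otimes\dots\otimes e_i$ be the \emph{diagonal tensor}, or GHZ state, of size $s$.
The \emph{subrank}, \emph{border subrank} and \emph{asymptotic subrank} of a nonzero tensor $T$ are
\[
\Sub(T)\coloneqq\max\{s\mid T\geq\langle s\rangle\},\qquad
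\bsub(T)\coloneqq\max\{s\mid T\trianglerighteq\langle s\rangle\},\qquad
\asub(T)\coloneqq\lim_{N\to\infty}\Sub(T^{\otimes N})^{1/N}.
\]
\end{definition}

The limit exists because the subrank is supermultiplicative.
A \emph{cut} is a nonempty proper subset $S\subset[k]$.
Grouping the factors inside and outside $S$ turns $T$ into a matrix, its \emph{flattening} along~$S$.

\begin{lemma}\label{lem:flattening}
If some flattening of $T$ has rank $\rho$, then $\asub(T)\leq\rho$.
\end{lemma}
\begin{proof}
The corresponding flattening of $T^{\otimes N}$ has rank $\rho^N$.
Restriction cannot increase this rank, and every flattening of $\langle s\rangle$ has rank $s$.
\end{proof}

\begin{definition}
For a linear code $C\subseteq\FF_q^k$, the \emph{code tensor} is $T_C\coloneqq\sum_{x\in C}e_{x_1}\otimes\dots\otimes e_{x_k}$.
For $S\subseteq[k]$, let $C_S$ be the subspace of codewords that vanish outside $S$.
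The code is \emph{connected} if $C_S\oplus C_{[k]\setminus S}\neq C$ for every cut $S$.
\end{definition}

No coordinate vanishes identically on a connected code: if $x_v$ did, the condition would fail for $S=\{v\}$.

\begin{lemma}\label{lem:extension}
Let $C^{(N)}\subseteq\FF_{q^N}^k$ be the span of $C$ over $\FF_{q^N}$.
Then $T_C^{\otimes N}\cong T_{C^{(N)}}$.
If $C$ is connected, then so is $C^{(N)}$.
\end{lemma}
\begin{proof}
Choose a basis $\alpha_1,\dots,\alpha_N$ of $\FF_{q^N}$ over $\FF_q$.
The map $(x^1,\dots,x^N)\mapsto\sum_i\alpha_ix^i$ is a bijection from $C^N$ to $C^{(N)}$.
It acts separately on each of the $k$ coordinates, so it is a relabeling of the basis in each factor.
The space $C_S$ is defined by linear equations over $\FF_q$, so its dimension does not change under field extension.
This gives the second assertion.
\end{proof}

We will use the following identity for vectors $y_1,\dots,y_m$ in a Euclidean space:
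\begin{equation}\label{eq:squares}
m\sum_{v=1}^m\|y_v\|^2-\Bigl\|\sum_{v=1}^my_v\Bigr\|^2=\sum_{u<v}\|y_u-y_v\|^2.
\end{equation}
It underlies Behrend's construction \cite{Beh46}, which we recall in the form that we need.

\begin{lemma}\label{lem:behrend}
Fix $m\geq1$.
For large $L$ there is a set $A\subseteq\{0,\dots,L-1\}$ with $|A|\geq Le^{-O(\sqrt{\log L})}$ in which every solution of $i_1+\dots+i_m=mj$ has $i_1=\dots=i_m=j$.
\end{lemma}
\begin{proof}
Put $n\coloneqq\lceil\sqrt{\log L}\,\rceil$ and $D\coloneqq\lfloor L^{1/n}/m\rfloor$, so that $D\geq L^{1/n}/(2m)$ for large $L$.
The squared norm takes at most $nD^2$ values on $\{0,\dots,D-1\}^n$.
Hence at least $D^{n-2}/n\geq Le^{-O(\sqrt{\log L})}$ of these vectors have the same norm.
Let $A$ consist of the integers that have these vectors as their digits in base $mD$.
All of them are smaller than $(mD)^n\leq L$.

Adding $m$ elements of $A$ produces no carries.
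A solution in $A$ therefore gives vectors of equal norm with $y_1+\dots+y_m=mz$.
The left side of \eqref{eq:squares} is then zero, so all these vectors coincide.
\end{proof}

\section{Diagonals in dense zero-sum tensors}

After restricting to short intervals, a tensor supported on one equation in a cyclic group becomes a weighted tensor for the multiplication of $k-1$ polynomials.
Quadratic weights isolate its diagonal, and a random translation ensures that many diagonal coefficients are nonzero.

\begin{definition}
Let $H\coloneqq\{a\in(\ZZ/M)^k\mid a_1+\dots+a_k=0\}$.
A \emph{zero-sum tensor modulo $M$} is a tensor of the form
\[
T=\sum_{a\in H}t(a)\,e_{a_1}\otimes\dots\otimes e_{a_k}.
\]
Its \emph{density} is the fraction of the $M^{k-1}$ elements $a\in H$ with $t(a)\neq0$.
\end{definition}

\begin{lemma}\label{lem:diagonal}
Let $T$ be a zero-sum tensor modulo $M$ of density $\delta>0$. Then
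\[
\bsub(T)\geq\frac{\delta M}{k-1}\qquad\text{and}\qquad\Sub(T)\geq\delta Me^{-O(\sqrt{\log M})}\quad(M\to\infty),
\]
where the implied constant depends only on $k$.
\end{lemma}
\begin{proof}
Put $m\coloneqq k-1$ and $L\coloneqq\lceil M/m\rceil$, so that $L\leq M$ and $m(L-1)<M$.
Fix $b\in H$.
In each factor $v\leq m$, map $e_{b_v+i}$ to $e_i$ for $0\leq i<L$, and map the other basis vectors to zero.
In the last factor, map $e_{b_k-j}$ to $e_j$ for $0\leq j<M$.
The indices of a surviving term satisfy $j\equiv i_1+\dots+i_m\pmod M$.
Both sides lie in $[0,M)$, so they are equal as integers.
Thus
\[
T\geq T_b\coloneqq\sum_{0\leq i_1,\dots,i_m<L}t_b(i_1,\dots,i_m)\,e_{i_1}\otimes\dots\otimes e_{i_m}\otimes e_{i_1+\dots+i_m},
\]
where
\[
t_b(i_1,\dots,i_m)\coloneqq t(b_1+i_1,\dots,b_m+i_m,b_k-i_1-\dots-i_m).
\]
If $b$ is uniformly distributed on $H$, then so is the argument of $t$ in this formula.
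Each coefficient of $T_b$ is therefore nonzero with probability $\delta$.
Consequently, for every $A\subseteq\{0,\dots,L-1\}$ there is a $b\in H$ with
\begin{equation}\label{eq:averaging}
\bigl|\{i\in A\mid t_b(i,\dots,i)\neq0\}\bigr|\geq\delta|A|.
\end{equation}

For the first bound, choose $b$ for $A=\{0,\dots,L-1\}$.
Multiply $e_i$ by $\varepsilon^{mi^2}$ in each of the first $m$ factors, and $e_j$ by $\varepsilon^{-j^2}$ in the last factor.
By \eqref{eq:squares}, the term indexed by $(i_1,\dots,i_m)$ is multiplied by $\varepsilon^{\sum_{u<v}(i_u-i_v)^2}$.
Letting $\varepsilon\to0$ gives
\[
T\trianglerighteq\sum_{i\in A}t_b(i,\dots,i)\,e_i\otimes\dots\otimes e_i\otimes e_{mi}.
\]
Distinct terms use distinct basis vectors in every factor.
By \eqref{eq:averaging}, this tensor is equivalent to a diagonal tensor of size at least $\delta L\geq\delta M/m$.

For the second bound, take $A$ from Lemma~\ref{lem:behrend} and choose $b$ for this set.
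In $T_b$, keep only the indices in $A$ in the first $m$ factors, and only the indices $mj$ with $j\in A$ in the last factor.
The remaining terms are those with $i_1=\dots=i_m\in A$.
They form a diagonal of size at least $\delta|A|$.
\end{proof}

\begin{remark}
Degenerations whose weights add up to a square are due to Strassen \cite{Str87}.
They were used for more than three factors in \cite{VC17}, and on polynomial multiplication tensors in \cite[Lemma~3.4]{DLSW26}.
\end{remark}

\section{Jacobi sums of linear codes}\label{sec:jacobi}

In this section $C\subseteq\FF_q^k$ is a connected code of dimension $r$, and $M\coloneqq q-1$.
We write $\Xi$ for the group of complex characters of $\FF_q^\times$, which is cyclic of order $M$, and $C^\times\coloneqq C\cap(\FF_q^\times)^k$.

\begin{definition}
For $\chi\in\Xi^k$ and $x\in(\FF_q^\times)^k$, put $\chi(x)\coloneqq\prod_v\chi_v(x_v)$.
The \emph{Jacobi sum} of $C$ at $\chi$ is
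\[
J_C(\chi)\coloneqq\sum_{x\in C^\times}\chi(x).
\]
We call $\chi$ \emph{nonresonant} if $\prod_{v\in S}\chi_v\neq1$ for every cut $S$.
\end{definition}

\begin{lemma}\label{lem:transform}
We have $J_C(\chi)=0$ unless $\chi_1\cdots\chi_k=1$.
Moreover,
\[
T_C\geq\widehat T_C\coloneqq\sum_{\chi\in\Xi^k}J_C(\chi)\,e_{\chi_1}\otimes\dots\otimes e_{\chi_k}.
\]
In particular, any isomorphism $\Xi\cong\ZZ/M$ makes $\widehat T_C$ a zero-sum tensor modulo $M$.
\end{lemma}
\begin{proof}
Multiplication by $\lambda\in\FF_q^\times$ permutes $C^\times$, so $J_C(\chi)=(\chi_1\cdots\chi_k)(\lambda)\,J_C(\chi)$.
This proves the first assertion.
For the second, apply in every factor the linear map with $e_0\mapsto0$ and $e_x\mapsto\sum_{\xi\in\Xi}\xi(x)e_\xi$ for $x\neq0$.
\end{proof}

It remains to bound the density of $\widehat T_C$.
We first show that the nonresonant coefficients account for a constant fraction of its squared norm.

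\begin{lemma}\label{lem:mass}
If $q>2^{k+3}$, then
\[
\sum_{\chi\text{ nonresonant}}|J_C(\chi)|^2\geq\tfrac12M^kq^r.
\]
\end{lemma}
\begin{proof}
Each coordinate vanishes on exactly $q^{r-1}$ codewords.
Parseval's identity on $(\FF_q^\times)^k$ therefore gives
\begin{equation}\label{eq:parseval}
\sum_{\chi\in\Xi^k}|J_C(\chi)|^2=M^k|C^\times|\geq M^kq^r\left(1-\frac kq\right).
\end{equation}

Fix a cut $S$.
Let $K_S\subseteq(\FF_q^\times)^k$ be the subgroup of vectors that are constant on $S$ and equal to $1$ outside $S$.
The characters with $\prod_{v\in S}\chi_v=1$ form its annihilator $K_S^\perp$, which has $M^{k-1}$ elements.
By orthogonality,
\[
\sum_{\chi\in K_S^\perp}|J_C(\chi)|^2=M^{k-1}\,\bigl|\{(x,y)\in C^\times\times C^\times\mid y/x\in K_S\}\bigr|,
\]
where the division is coordinatewise.

Such a pair is determined by $x$ and by the value $\lambda$ of $y/x$ on $S$.
There are at most $q^r$ pairs with $\lambda=1$.
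If $\lambda\neq1$, then $(y-x)/(\lambda-1)$ is a codeword that agrees with $x$ on $S$ and vanishes elsewhere.
Hence $x\in C_S\oplus C_{[k]\setminus S}$.
Since $C$ is connected, this subspace has at most $q^{r-1}$ elements.
The total number of pairs is thus at most $q^r+(M-1)q^{r-1}\leq2q^r$.

There are fewer than $2^k$ cuts.
Subtracting their contributions from \eqref{eq:parseval} leaves at least
\[
M^kq^r\left(1-\frac kq-\frac{2^{k+1}}M\right)\geq\tfrac12M^kq^r,
\]
because $M\geq2^{k+3}$.
\end{proof}

To show that this mass is spread over many coefficients, we use the following standard consequence of the work of Grothendieck and Deligne.
For a variety $U$ over $\FF_q$, we write $\overline U$ for its base change to $\overline{\FF}_q$, and $\eu(\overline U)$ for its $\ell$-adic Euler characteristic with compact supports, where $\ell$ is a fixed prime not dividing $q$.

\begin{theorem}[{\cite{Del77,Del80,Ill81}}]\label{thm:deligne}
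Let $U$ be a smooth, affine, geometrically connected variety of dimension $n$ over $\FF_q$.
Let $f_1,\dots,f_m$ be invertible regular functions on $U$, and let $\chi_1,\dots,\chi_m\in\Xi$.
Suppose that $\overline U$ is the complement of a simple normal crossings divisor in a smooth projective variety, and that $\prod_i\chi_i^{\ord_D(f_i)}\neq1$ for every irreducible component $D$ of this divisor.
Then
\[
\Bigl|\sum_{x\in U(\FF_q)}\prod_{i=1}^m\chi_i(f_i(x))\Bigr|\leq|\eu(\overline U)|\,q^{n/2}.
\]
\end{theorem}
\begin{proof}
We recall how the statement follows from the cited results.
The summand is the trace function of a tensor product $\mathcal L$ of Kummer sheaves.
This sheaf is lisse of rank one, pure of weight zero, and trivialized by a Galois cover of degree prime to $q$.
The hypothesis says that its tame local monodromy is nontrivial along every $D$.
Hence $H^i_c(\overline U,\mathcal L)\cong H^i(\overline U,\mathcal L)$ for all $i$ \cite[\S1.19]{Del77}.

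Since $U$ is smooth and affine, Artin vanishing and Poincar\'e duality show that these groups are zero for $i\neq n$.
By tameness, the Euler characteristic of $\mathcal L$ equals $\eu(\overline U)$ \cite{Ill81}, so $H^n_c(\overline U,\mathcal L)$ has dimension $|\eu(\overline U)|$.
The eigenvalues of Frobenius on this space have absolute value at most $q^{n/2}$ \cite[Th\'eor\`eme~3.3.1]{Del80}.
The Grothendieck trace formula now gives the bound.
\end{proof}

\begin{definition}
Let $U_C\subseteq\PP(C)\cong\PP^{r-1}$ be the complement of the hyperplanes $x_v=0$ for $v\in[k]$.
We put $\beta(C)\coloneqq|\eu(\overline{U_C})|$.
\end{definition}

This number depends only on the span of $C$ over $\overline{\FF}_q$. Hence
\begin{equation}\label{eq:beta}
\beta(C^{(N)})=\beta(C)\qquad(N\geq1).
\end{equation}

\begin{lemma}\label{lem:square-root}
If $\chi$ is nonresonant, then $|J_C(\chi)|\leq\beta(C)\,M\,q^{(r-1)/2}$.
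\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transform}, we may assume that $\chi_1\cdots\chi_k=1$.
The functions $f_v\coloneqq x_v/x_k$ for $v<k$ are invertible on $U_C$.
Every point of $U_C(\FF_q)$ has $M$ representatives in $C^\times$, so
\[
J_C(\chi)=M\sum_{x\in U_C(\FF_q)}\prod_{v<k}\chi_v(f_v(x)).
\]
If $r=1$, then $U_C$ is a point and the claim is clear.
Assume that $r\geq2$.
The variety $U_C$ is smooth, affine and geometrically connected of dimension $r-1$.

Work over $\overline{\FF}_q$, and call a nonempty intersection of one or more coordinate hyperplanes in $\PP(C)$ a \emph{flat}.
Blow up the strict transforms of all flats of codimension at least two, in order of increasing dimension.
The result is a smooth projective variety in which the complement of $\overline{U_C}$ is a simple normal crossings divisor, with one irreducible component $D_Z$ for each flat $Z$.
This is the wonderful compactification of De Concini and Procesi \cite{DP95}; see \cite{Li09} for a treatment in arbitrary characteristic.

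The generic point of $Z$ lies in none of the earlier centers, so $\ord_{D_Z}$ is the order of vanishing along~$Z$.
Let $S$ be the set of $v\in[k]$ such that $x_v$ vanishes on $Z$.
This set is nonempty by the definition of a flat.
It is not all of $[k]$, since a nonzero codeword has a nonzero coordinate.
Thus $S$ is a cut.
A nonzero linear form that vanishes on $Z$ does so to order one, and therefore
\[
\ord_{D_Z}(f_v)=\mathbf 1_S(v)-\mathbf 1_S(k).
\]
Using $\prod_{v<k}\chi_v^{-1}=\chi_k$, we find
\[
\prod_{v<k}\chi_v^{\ord_{D_Z}(f_v)}=\prod_{v\in S}\chi_v\neq1.
\]
The claim follows from Theorem~\ref{thm:deligne}.
\end{proof}

\begin{corollary}\label{cor:density}
If $q>2^{k+3}$, then $\beta(C)\geq1$, and $\widehat T_C$ has density at least $1/(2\beta(C)^2)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:mass}, some nonresonant Jacobi sum is nonzero, so the integer $\beta(C)$ is positive by Lemma~\ref{lem:square-root}.
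The two lemmas together show that the number of nonzero coefficients is at least
\[
\frac{\frac12M^kq^r}{\beta(C)^2M^2q^{r-1}}=\frac{M^{k-2}q}{2\beta(C)^2}\geq\frac{M^{k-1}}{2\beta(C)^2}.\qedhere
\]
\end{proof}

\section{Graph states as code tensors}

We need two reductions from graph states to codes.
The first is the known equivalence between two-colorable graph states and CSS states \cite{CL07}, together with a check of connectedness.

\begin{definition}
Let $G=([k],E)$ be a simple graph with edge weights $w_{uv}\in\FF_q^\times$, and let $\psi$ be a nontrivial additive character of $\FF_q$.
The \emph{graph state} of $G$ is
\[
\Psi_G\coloneqq\sum_{x\in\FF_q^k}\psi\Bigl(\sum_{uv\in E}w_{uv}x_ux_v\Bigr)\,e_{x_1}\otimes\dots\otimes e_{x_k}.
\]
\end{definition}

Cluster states are the graph states of rectangular grids.

\begin{lemma}\label{lem:bipartite}
If $G$ is connected and bipartite, then $\Psi_G\cong T_C$ for a connected code $C\subseteq\FF_q^k$.
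\end{lemma}
\begin{proof}
Let $A$ and $B$ be the color classes, and let $W\in\FF_q^{B\times A}$ be the matrix of edge weights.
The coefficient of $\Psi_G$ at $(x,y)\in\FF_q^A\times\FF_q^B$ is $\psi(y^\top Wx)$.
In every factor belonging to $B$, apply the invertible map $e_s\mapsto q^{-1}\sum_z\psi(-sz)e_z$.
By orthogonality of characters, the result is $T_C$ for $C\coloneqq\{(x,Wx)\mid x\in\FF_q^A\}$.

Suppose that $C=C_S\oplus C_{[k]\setminus S}$.
For $a\in A$, let $c$ be the unique codeword whose $A$-part is the $a$-th unit vector.
Its support consists of $a$ and the neighbors of $a$.
The summand of $c$ on the side containing $a$ is a codeword with the same $A$-part, so it equals $c$.
Hence no edge joins $S$ to its complement, and $S$ cannot be a cut.
\end{proof}

The second reduction applies to every graph when $q=2$.
Let $\Gamma$ be the adjacency matrix of $G$.
The stabilizer of $\Psi_G$, taken modulo phases, is the $\FF_2$-linear space
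\[
L_G\coloneqq\bigl\{\bigl(a_v,(\Gamma a)_v\bigr)_{v\in[k]}\bigm|a\in\FF_2^k\bigr\}\subseteq(\FF_2^2)^k.
\]
We define $T_{L_G}$ by the same formula as a code tensor, with factors $\CC^{\FF_2^2}$.
We say that the stabilizer is \emph{$\FF_4$-linear} if $L_G$ becomes a linear code in $\FF_4^k$ under some additive identification of each copy of $\FF_2^2$ with $\FF_4$.
An example is the six-qubit state of the hexacode \cite{CRSS98}.

\begin{lemma}\label{lem:double}
Let $q=2$. Then $\Psi_G^{\otimes(2m+1)}\geq T_{L_G}^{\otimes m}$ for all $m\geq1$.
Moreover, $T_{L_G}$ is equivalent to the graph state of the bipartite double cover of $G$, with the two copies of each vertex grouped into one factor.
\end{lemma}
\begin{proof}
The coefficient of $\Psi_G^{\otimes(2m+1)}$ at $(x_1,\dots,x_k)$, where $x_v\in\FF_2^{2m+1}$, is $(-1)^{\sum_{uv\in E}x_u\cdot x_v}$.
In every factor, keep only the vectors of even weight.
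They form a subspace of dimension $2m$ on which the dot product is alternating.
The form is nondegenerate there, because the orthogonal complement is spanned by the all-ones vector, which has odd weight.

A symplectic basis gives coordinates $x_v=(a_v,b_v)\in\FF_2^m\times\FF_2^m$ with $x_u\cdot x_v=a_u\cdot b_v+b_u\cdot a_v$.
The restricted tensor is therefore the $m$-th Kronecker power of
\[
\sum_{a,b\in\FF_2^k}(-1)^{b^\top\Gamma a}\,e_{(a_1,b_1)}\otimes\dots\otimes e_{(a_k,b_k)}.
\]
This is the grouped graph state of the double cover.
The Fourier transform in each $b_v$, as in the previous proof, turns it into $T_{L_G}$.
\end{proof}

\section{Asymptotic subrank of code tensors and graph states}

We now combine the density bound with the extraction of a diagonal.

\begin{theorem}\label{thm:main}
Let $k\geq2$, and let $C\subseteq\FF_q^k$ be a linear code.
If $C$ is not connected, then $\asub(T_C)=1$.
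If $C$ is connected, then
\[
\asub(T_C)=q.
\]
More precisely, in the connected case $\Sub(T_C^{\otimes N})\geq q^{N-O(\sqrt N)}$, with an implied constant depending on $C$, and
\[
\bsub(T_C^{\otimes N})\geq\frac{q^N-1}{2(k-1)\beta(C)^2}\qquad\text{whenever }q^N>2^{k+3}.
\]
\end{theorem}
\begin{proof}
If $C=C_S\oplus C_{[k]\setminus S}$ for a cut $S$, then the flattening of $T_C$ along $S$ has rank one.
Since $T_C\neq0$, Lemma~\ref{lem:flattening} gives $\asub(T_C)=1$.

Now let $C$ be connected, and let $q^N>2^{k+3}$.
By Lemmas~\ref{lem:extension} and~\ref{lem:transform},
\[
T_C^{\otimes N}\cong T_{C^{(N)}}\geq\widehat T_{C^{(N)}},
\]
and the last tensor is a zero-sum tensor modulo $q^N-1$.
By Corollary~\ref{cor:density} and \eqref{eq:beta}, its density is at least $1/(2\beta(C)^2)$.
Lemma~\ref{lem:diagonal} gives both quantitative bounds, and the bound on the subrank implies $\asub(T_C)\geq q$.
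Each factor has dimension $q$, so the reverse inequality follows from Lemma~\ref{lem:flattening}.
\end{proof}

\begin{corollary}\label{cor:graphs}
Let $G$ be a connected graph on at least two vertices.
\begin{enumerate}
\item If $G$ is bipartite, then $\asub(\Psi_G)=q$, for every $q$ and all edge weights in $\FF_q^\times$.
\item If $q=2$ and the stabilizer of $\Psi_G$ is $\FF_4$-linear, then $\asub(\Psi_G)=2$.
\item If $q=2$, then $\sqrt2\leq\asub(\Psi_G)\leq2$ without further assumptions.
\end{enumerate}
\end{corollary}
\begin{proof}
All upper bounds follow from Lemma~\ref{lem:flattening}.

(1): Combine Lemma~\ref{lem:bipartite} with Theorem~\ref{thm:main}.

(2): An element of $L_G$ is determined by its $a$-part.
The element whose $a$-part is the $v$-th unit vector is supported exactly on $v$ and its neighbors.
As in the proof of Lemma~\ref{lem:bipartite}, it follows that $L_G$ is a connected code over $\FF_4$.
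Theorem~\ref{thm:main} gives $\asub(T_{L_G})=4$, and Lemma~\ref{lem:double} gives $\asub(\Psi_G)^2\geq\asub(T_{L_G})$.

(3): By (1), we may assume that $G$ is not bipartite.
Its bipartite double cover is then connected, so by (1) its graph state has asymptotic subrank $2$ as a tensor of order $2k$.
Grouping the factors in pairs preserves restrictions and sends diagonal tensors to tensors equivalent to diagonal ones of the same size.
Hence $\asub(\Psi_G)^2\geq\asub(T_{L_G})\geq2$ by Lemma~\ref{lem:double}.
\end{proof}

\begin{remark}
The conversions above are exact but stochastic, and we claim no rate for protocols that succeed with high probability.
We also do not know whether every connected graph state has rate one, or whether the minimum cut is attained for codes in which each party holds several coordinates.
Our proof uses a cyclic symmetry of the Kronecker power that is almost as large as the local dimension, and we do not have one in those cases.
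\end{remark}

\begin{thebibliography}{DLSW26}

\bibitem[BCC+17]{BCC17}
J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin, and C.~Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Anal. (2017), Paper No.~3.

\bibitem[Beh46]{Beh46}
F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Natl. Acad. Sci. USA \textbf{32} (1946), 331--332.

\bibitem[BFG06]{BFG06}
S.~Bravyi, D.~Fattal, and D.~Gottesman, \emph{GHZ extraction yield for multipartite stabilizer states}, J. Math. Phys. \textbf{47} (2006), 062106.

\bibitem[BR01]{BR01}
H.~J. Briegel and R.~Raussendorf, \emph{Persistent entanglement in arrays of interacting particles}, Phys. Rev. Lett. \textbf{86} (2001), 910--913.

\bibitem[CL07]{CL07}
K.~Chen and H.-K. Lo, \emph{Multi-partite quantum cryptographic protocols with noisy GHZ states}, Quantum Inf. Comput. \textbf{7} (2007), 689--715.

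\bibitem[CRSS98]{CRSS98}
A.~R. Calderbank, E.~M. Rains, P.~W. Shor, and N.~J.~A. Sloane, \emph{Quantum error correction via codes over GF(4)}, IEEE Trans. Inform. Theory \textbf{44} (1998), 1369--1387.

\bibitem[CVZ19]{CVZ19}
M.~Christandl, P.~Vrana, and J.~Zuiddam, \emph{Asymptotic tensor rank of graph tensors: beyond matrix multiplication}, Comput. Complexity \textbf{28} (2019), 57--111.

\bibitem[CW90]{CW90}
D.~Coppersmith and S.~Winograd, \emph{Matrix multiplication via arithmetic progressions}, J. Symbolic Comput. \textbf{9} (1990), 251--280.

\bibitem[Del77]{Del77}
P.~Deligne, \emph{Applications de la formule des traces aux sommes trigonom\'etriques}, in: Cohomologie \'etale (SGA~$4\frac12$), Lecture Notes in Math. 569, Springer, 1977, 168--232.

\bibitem[Del80]{Del80}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{52} (1980), 137--252.

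\bibitem[DLSW26]{DLSW26}
M.~L. Do\u{g}an, V.~Lysikov, K.~Sakabe, and M.~Walter, \emph{Tensor value and the 9/4 bound for matrix multiplication}, arXiv:2611.09716, 2026.

\bibitem[DP95]{DP95}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[EG17]{EG17}
J.~S. Ellenberg and D.~Gijswijt, \emph{On large subsets of $\FF_q^n$ with no three-term arithmetic progression}, Ann. of Math. (2) \textbf{185} (2017), 339--343.

\bibitem[ESV92]{ESV92}
H.~Esnault, V.~Schechtman, and E.~Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.

\bibitem[GNW21]{GNW21}
D.~Gross, S.~Nezami, and M.~Walter, \emph{Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations}, Comm. Math. Phys. \textbf{385} (2021), 1325--1393.

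\bibitem[HEB04]{HEB04}
M.~Hein, J.~Eisert, and H.~J. Briegel, \emph{Multiparty entanglement in graph states}, Phys. Rev. A \textbf{69} (2004), 062311.

\bibitem[Ill81]{Ill81}
L.~Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P.~Deligne)}, Ast\'erisque \textbf{82--83} (1981), 161--172.

\bibitem[Li09]{Li09}
L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009), 535--563.

\bibitem[Loe91]{Loe91}
F.~Loeser, \emph{Arrangements d'hyperplans et sommes de Gauss}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 379--400.

\bibitem[Rad68]{Rad68}
C.~M. Rader, \emph{Discrete Fourier transforms when the number of data samples is prime}, Proc. IEEE \textbf{56} (1968), 1107--1108.

\bibitem[Str87]{Str87}
V.~Strassen, \emph{Relative bilinear complexity and matrix multiplication}, J. Reine Angew. Math. \textbf{375/376} (1987), 406--443.

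\bibitem[Str88]{Str88}
V.~Strassen, \emph{The asymptotic spectrum of tensors}, J. Reine Angew. Math. \textbf{384} (1988), 102--152.

\bibitem[Str91]{Str91}
V.~Strassen, \emph{Degeneration and complexity of bilinear maps: some asymptotic spectra}, J. Reine Angew. Math. \textbf{413} (1991), 127--180.

\bibitem[VC15]{VC15}
P.~Vrana and M.~Christandl, \emph{Asymptotic entanglement transformation between W and GHZ states}, J. Math. Phys. \textbf{56} (2015), 022204.

\bibitem[VC17]{VC17}
P.~Vrana and M.~Christandl, \emph{Entanglement distillation from Greenberger--Horne--Zeilinger shares}, Comm. Math. Phys. \textbf{352} (2017), 621--627.

\bibitem[VC19]{VC19}
P.~Vrana and M.~Christandl, \emph{Distillation of Greenberger--Horne--Zeilinger states by combinatorial methods}, IEEE Trans. Inform. Theory \textbf{65} (2019), 5945--5958.

\end{thebibliography}

\end{document}
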